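# Symmetry and non-integrability of textures in neutron stars

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the one-dimensional texture equations for the superfluid core of a neutron star. They are known to be completely integrable in the phases with a continuous residual symmetry. We prove, for all positive values of the gradient coefficients, that they are not integrable by real analytic functions in any phase whose residual symmetry is finite and non-cyclic, nor in almost any phase of each remaining symmetry type. In particular, the fourth integral left open by Gay-Balmaz, Monastyrsky, and Ratiu for the tetrahedral phase does not exist in the analytic class.

## 1 Introduction

In Ginzburg-Landau theory, a thermodynamic phase of an ordered medium is an orbit of the symmetry group of the potential. Configurations that stay in one phase and depend on a single space coordinate are called one-dimensional textures. They are the geodesics of the metric induced on the orbit by the gradient energy. For the superfluid core of a neutron star, the order parameter is a complex symmetric traceless $3\times3$ matrix and the group is $U(1)\times SO(3)$.

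Gay-Balmaz, Monastyrsky, and Ratiu [2015] proved complete integrability of the texture equations in several phases of ${}^3$He and in the neutron star phases $\Omega_1,\Omega_6,\Omega_8$. (We follow them in using the labels of Monastyrsky and Sasorov.) These three orbits are three dimensional, so the energy and two Noether integrals suffice. The tetrahedral orbit $\Omega_4$ is four dimensional. There they found the same three integrals and left the fourth open. We know of no later work on this question. Golo, Kats, Sevenyuk, and Sinitsyn [2013] studied the same gradient energy for real order parameters.

The goal of this paper is to determine how far this integrability extends. The answer is Theorem 4.4. If the isotropy group is finite and non-cyclic, every real analytic integral is functionally dependent on the three known ones. This covers $\Omega_4$ and all biaxial nematic phases. For each finite cyclic isotropy group, including the trivial one, the same holds outside a set of measure zero. Thus the three phases found by those authors are the only symmetry types on which integrability holds in general. For $\Omega_4$ we also prove a local result, Theorem 4.3.

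We study the lowest order term of an integral along an invariant submanifold, an idea due to Ziglin [1982]. The use of logarithmic and irregular singularities of the variational equation is familiar from Morales-Ruiz and Ramis [2001]. Their criteria concern integrals that are meromorphic near a complex phase curve, and a real analytic integral need not extend that far. (See Maciejewski and Przybylska [2005] for a way around this in the heavy top problem.) We use instead the polynomial dependence on the momenta. It turns the lowest order term into a solution of a finite linear differential system, which can be continued to complex singular points. The passage to almost all orbits uses finite jets of integrals, in the spirit of Kruglikov and Matveev [2016].

Section 2 reduces the search for integrals to a linearized problem. Section 3 gives two obstructions to solving that problem. Section 4 applies them phase by phase and ends with the classification.

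## 2 Reduction of first integrals by a torus symmetry

**Geometric setup.** Let $Q$ be a connected real analytic Riemannian four-manifold with a free analytic isometric action of a two-torus $\mathbb T$. Let $h:T^*Q\to\mathbb R$ be the kinetic energy and $(p,J)$ the momentum map. A *polynomial integral* is a complex valued first integral that is polynomial in the momenta, with real analytic coefficients. Its homogeneous components are again integrals. We call it *trivial* if it is a polynomial in $h,p,J$.

On the fiber over $x\in Q$ we have
$$2h=|\varpi|^2+U_x(p,J),$$
where $\varpi\in\mathbb C$ is the horizontal momentum and $U_x$ is the inverse of the locked inertia tensor.

**Lemma 2.1.** *Suppose that $x\mapsto U_x$ is not constant and that all $\mathbb T$-invariant polynomial integrals are trivial. Then all polynomial integrals are trivial, and every real analytic integral $F$ on $T^*Q$ satisfies*
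$$dF\wedge dh\wedge dp\wedge dJ=0.\tag{2.1}$$

**Proof.** The Fourier components of a polynomial integral under $\mathbb T$ are polynomial integrals. So let $F\neq0$ transform by a character $\chi$; we must show that $\chi=1$. The integral $|F|^2$ is invariant, hence equal to $P(h,p,J)$ for a polynomial $P\ne0$.

Fix $x$. On each circle where $h,p,J$ are constant, $F$ is a trigonometric polynomial in $\arg\varpi$ of constant modulus, hence a monomial. So on this fiber $F=\varpi^mF_1$ or $F=\bar\varpi^mF_1$, with $F_1$ a polynomial in $h,p,J$. If $m>0$, then $2h-U_x$ divides $P$. Since $P$ has finitely many irreducible factors and $U_x$ is analytic and non-constant, $m=0$ for a dense set of $x$. By continuity, $F=F_1(x,h,p,J)$ everywhere.

Conservation of $F$ now reads $d_xF_1(\dot x)=0$. Averaging over the circle removes the horizontal part of $\dot x$. The vertical part is generated by an element $\upsilon$ of the Lie algebra of $\mathbb T$, which depends on $(p,J)$ through a linear isomorphism. Thus $d\chi(\upsilon)F_1=0$, and $\chi=1$.

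Finally, expand a real analytic integral in the momenta at the zero section. Each homogeneous term is a polynomial integral, hence trivial. So (2.1) holds near the zero section, and everywhere by analyticity. ∎

**Transverse integrals.** Assume that there are coordinates $(\varphi,\psi,\theta,\xi)$ in which $\mathbb T$ translates $\varphi,\psi$ and the map $(\psi,\xi)\mapsto(-\psi,-\xi)$ is an isometry. Denote the conjugate momenta by $(p,J,p_\theta,\eta)$ and put $v=\dot\varphi$, $y=\dot\theta$, $\mathbf u=(\dot\xi,\dot\psi)$. Up to terms of order four in $(\xi,\mathbf u)$, the Lagrangian is
$$L=L_0(\theta,v,y)+\tfrac12\mathbf u^{\mathsf T}T(\theta)\mathbf u+\xi\,(\ell_\xi\dot\xi+\ell_\psi\dot\psi)+\tfrac12r\xi^2,\tag{2.2}$$
where $\ell_\xi,\ell_\psi$ are linear and $r$ is quadratic in $(v,y)$.

Let $W(\theta)=\partial_v^2L_0$, and define $I(\theta)$ so that $IW$ is the determinant of the Hessian of $L_0$ in $(v,y)$. From now on $v,y$ denote the functions of $(\theta,p,p_\theta)$ given by the Legendre transformation of $L_0$. On $J=0$ we have $h=h_0+h_2$ up to order four in $(\xi,\eta)$, where
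$$h_0=\tfrac12\Big(Iy^2+\frac{p^2}{W}\Big),\qquad h_2=\tfrac12\mathbf m^{\mathsf T}T^{-1}\mathbf m-\tfrac12r\xi^2,\qquad \mathbf m=(\eta-\xi\ell_\xi,\,-\xi\ell_\psi).\tag{2.3}$$

Set $p=1$. The flow linearized transversally to $\Sigma=\{J=\xi=\eta=0\}$ is generated by
$$X=y\,\partial_\theta-\frac{I'y^2+(1/W)'}{2I}\,\partial_y+(\partial_\eta h_2)\,\partial_\xi-(\partial_\xi h_2)\,\partial_\eta .$$
We call the flow on the $(\theta,y)$-plane the *base flow*. A *transverse integral* is a nonzero solution of $Xf=0$ that is holomorphic in $\theta$ on some disc, polynomial in $y$, and a homogeneous polynomial of degree $j\ge1$ in $(\xi,\eta)$.

Fix $j$ and a bound $d$ on the degree in $y$, and let $\mathbf f(\theta)$ be the vector of coefficients of $f$. The coefficients of $y,\dots,y^{d+1}$ in $Xf=0$ determine $\mathbf f'$, and the other coefficients are linear constraints. Hence $Xf=0$ is equivalent to
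$$\mathbf f'=\mathcal M(\theta)\mathbf f,\qquad \mathcal N(\theta)\mathbf f=0,\tag{2.4}$$
with matrices that are holomorphic wherever the coefficients of $X$ are.

A *formal integral* is a function $F$ with $\{F,h\}=0$ that is independent of $\varphi,\psi$ and polynomial in the momenta, with formal power series in $(\theta,\xi)$ as coefficients. An invariant polynomial integral on $Q$ is determined by the formal integral it defines.

**Lemma 2.2.** *If there is no transverse integral near $\theta=0$, then every formal integral is trivial.*

**Proof.** We first claim that a formal integral vanishing on $\Sigma$ vanishes on $J=0$. We may take it homogeneous in the momenta. If the claim fails, the lowest order term in $(\xi,\eta)$ of its restriction to $J=0$, $p=1$ is a nonzero formal solution of (2.4). This solution converges because $\theta=0$ is a regular point, contrary to the hypothesis.

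Now let $F$ be any formal integral. Its restriction to $\Sigma$ is an integral of $h_0$. By reversibility, so are the parts $F_+$ and $F_-$ of this restriction that are even and odd in $y$. An integral that is even in $y$ can be written in terms of $\theta,h_0,p$, and is then independent of $\theta$. Hence $F_+=P_0(h_0,p)$ and $F_-^2=P_1(h_0,p)$ for polynomials $P_0,P_1$. By the claim,
$$(F-P_0(h,p))^2=P_1(h,p)\quad\text{on }J=0.$$

In the fiber over the origin, the level sets of $(h,p)$ in $J=0$ are ellipses in the $(y,\eta)$-plane, symmetric under $y\mapsto-y$. The last identity makes $F$ constant on each of them. So $F_-$ vanishes at $\theta=0$, and therefore $P_1=0$. Thus $F=P_0(h,p)+JF_1$, where $F_1$ is a formal integral of lower degree. Induction completes the proof. ∎

**Families of metrics.** The next lemma does not use the reflection symmetry.

**Lemma 2.3.** *Let a $\mathbb T$-invariant metric depend polynomially on a parameter $A$ in a real vector space. Suppose that for $A=A_*$ it is positive definite and all its formal integrals are trivial. Then, outside a countable union of proper algebraic subsets, the metric is nondegenerate at the origin and all its formal integrals are trivial.*

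**Proof.** Discard the values of $A$ for which the metric is degenerate at the origin. Fix a degree $d$, and let $\nu_d$ be the number of monomials in $h,p,J$ of degree $d$ in the momenta.

Let $\mathcal R_N(A)$ be the space of polynomials $F$, homogeneous of degree $d$ in the momenta and of degree at most $N$ in $(\theta,\xi)$, such that $\{F,h\}$ has no terms of degree less than $N$ in $(\theta,\xi)$. It is the kernel of a matrix depending rationally on $A$.

An element of the kernel of the truncation $\mathcal R_{N+1}\to\mathcal R_N$ is an integral of a constant metric whose coefficients are homogeneous of degree $N+1$. Classically, the coefficients of a degree $d$ integral of a constant metric are polynomials of degree at most $d$. So truncation is injective for $N\ge d$.

It follows that formal integrals of degree $d$ inject into $\mathcal R_N(A)$ for $N\geq d$, and fill it for large $N$. Choose $N\ge d$ with $\dim\mathcal R_N(A_*)=\nu_d$. Then $\dim\mathcal R_N(A)\le\nu_d$ off the zero set of a minor that is nonzero at $A_*$. The trivial integrals already span a space of dimension $\nu_d$. Now take the union over $d$. ∎

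## 3 Two obstructions to transverse integrals

In this section the coefficients in (2.2) are trigonometric polynomials in $\theta$. By (2.4), transverse integrals continue analytically along all complex paths that avoid the zeros of $W$, $I$, and $\det T$.

**Binary forms.** We use three elementary facts about forms of degree $j$ in two variables.

- A form fixed by a nontrivial unipotent matrix is a multiple of the $j$-th power of a linear form.
- A nonzero form invariant under the Hamiltonian flow of a nondegenerate quadratic form $q$ is a multiple of $q^{j/2}$. In particular, $j$ is even.
- For even $j$, the symmetric pairing
$$(f,g)=\sum_{i=0}^j(-1)^i\binom ji\,\partial_\xi^{j-i}\partial_\eta^if\;\partial_\xi^i\partial_\eta^{j-i}g$$
is $SL_2$-invariant, and $(q^{j/2},q^{j/2})$ is a nonzero constant times $(\det q)^{j/2}$. (Check this for $q=\xi\eta$.)

By the last fact, if $Xf=0$ then $(f,f)$ is an integral of the base flow.

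**A logarithmic point.** By (2.3), the Hessian determinant of $h_2$ in $(\xi,\eta)$ at $y=0$ is
$$\Delta(\theta)=\frac{\ell_\psi^2-rT_{\psi\psi}}{\det T}\Big|_{y=0}.\tag{3.1}$$

**Proposition 3.1.** *There is no transverse integral if both of the following hold.*

(a) *$\det T$ has a simple zero $\theta_0\in\mathbb C$ at which $W$, $I$, and $T_{\psi\psi}$ are nonzero.*

(b) *At some real critical point $\theta_*$ of $W$, either $W''>0$ and $\Delta>0$, or $W''=0$ and $\Delta\ne0$.*

**Proof.** Suppose that (2.4) has a nonzero solution for some $d$ and $j$. Continuation around $\theta_0$ acts linearly on the finite dimensional space of solutions near a point close to $\theta_0$. Let $g$ be an eigenvector of this action.

For large $|E|$, the curve $h_0=E$ is a graph $y=y_E(\theta)$, holomorphic and nonvanishing on a fixed disc about $\theta_0$. Along it, $X$ gives a linear system for $(\xi,\eta)$ with a simple pole at $\theta_0$. The residue is a nonzero multiple of the Hamiltonian matrix of the form $\mathbf m^{\mathsf T}\operatorname{adj}T(\theta_0)\,\mathbf m$. This form is the square of a linear form because $\operatorname{adj}T(\theta_0)$ has rank one. It is nonzero because its $\eta^2$ coefficient is $T_{\psi\psi}(\theta_0)$.

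The residue $N$ is therefore nonzero and nilpotent. The local monodromy is then conjugate to $\exp(2\pi{\rm i}N)$ (Coddington and Levinson [1955, Chapter 4]), which is a nontrivial unipotent matrix. The restriction of $g$ to the curve is zero or an eigenvector of this monodromy, so it is a multiple of a $j$-th power of a linear form. This holds for an open set of $(\theta,y)$. Being a $j$-th power is a closed algebraic condition, so it persists when we continue $g$ to $\theta_*$.

Let $g_*$ be the lowest homogeneous term of $g$ in $(\theta-\theta_*,y)$. It is a limit of rescalings of $g$, so its values are again $j$-th powers. It is annihilated by the linear part of $X$ at the equilibrium $(\theta_*,0,0,0)$, and hence by the semisimple part of that linear field. The eigenvalues are $\pm\lambda$ on the base, with $\lambda^2=W''/(2IW^2)$, and $\pm{\rm i}\sqrt\Delta$ on $(\xi,\eta)$.

By (b), a relation $m_1\lambda+{\rm i}m_2\sqrt\Delta=0$ with integers $m_1,m_2$ forces $m_2=0$. So $j$ is even, and the values of $g_*$ are multiples of $q^{j/2}$, where $q=h_2|_{\theta=\theta_*,y=0}$ is nondegenerate. A nonzero multiple of $q^{j/2}$ is not a power of a linear form. This contradicts $g_*\neq0$. ∎

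**An irregular point.** Put $t=e^{2{\rm i}\theta}$. We use the following consequence of the Hukuhara-Turrittin theorem (van der Put and Singer [2003, Chapter 3]). A linear differential system of positive rank with coefficients in $\mathbb C(t)$ has a nonzero formal solution
$$e^{\Lambda}\,t^{\nu}\sum_{i\ge0}\mathbf g_i\,t^{-i/n},\tag{3.2}$$
where $n\geq1$, $\nu\in\mathbb C$, and $\Lambda$ is a polynomial in $t^{1/n}$ without constant term.

**Proposition 3.2.** *Suppose that a substitution $\zeta=\eta-\kappa y\xi$ brings $X$ to the form*
$$X=y\,\partial_\theta-\tfrac12V'\partial_y+\alpha\zeta\,\partial_\xi+(C_1y^2+C_0)\,\xi\,\partial_\zeta,\tag{3.3}$$
*where $\kappa,V,\alpha,C_0,C_1$ are rational functions of $t$. Suppose that, as $t\to\infty$,*
$$V\sim V_0/t,\qquad \alpha\sim\alpha_0t^2,\qquad C_1\to C,\qquad C_0\sim CV_1/t,$$
*with nonzero constants $V_0,V_1,\alpha_0,C$ and $V_1\ne V_0$. Then there is no transverse integral.*

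**Proof.** Suppose that there is one, and write (2.4) in the variables $(\xi,\zeta)$. Put $\mathcal N_0=\mathcal N$ and $\mathcal N_{i+1}=\mathcal N_i'+\mathcal N_i\mathcal M$. Every $\mathcal N_i$ annihilates our solution, so their common kernel over $\mathbb C(t)$ is nonzero. This kernel is stable under $\partial_\theta-\mathcal M$. Restricting the system to it, we obtain a nonzero formal solution $g$ of $Xg=0$ of the form (3.2).

Substitute $y=t^{-1/2}Y$ and $\zeta=t^{-3/2}Z$. Then $g$ is still of the form (3.2), with a nonzero polynomial $g_0(Y,\xi,Z)$ as leading coefficient. Moreover,
$$t^{-1/2}X=2{\rm i}Y\partial_t+X_0+O(t^{-1}),\qquad X_0=\alpha_0Z\,\partial_\xi+C(Y^2+V_1)\,\xi\,\partial_Z,$$
where the remainder contains no $\partial_t$.

If $d\Lambda/dt$ had positive degree, the leading term of $Xg=0$ would give $Yg_0=0$. So $d\Lambda/dt$ has a finite limit $\Lambda_1$, and $X_0g_0=-2{\rm i}\Lambda_1Yg_0$. The eigenvalues of $X_0$ on forms of degree $j$ are $m\sqrt{\alpha_0C(Y^2+V_1)}$, with integers $|m|\le j$. Since $V_1\ne0$, we must have $m=0$ and $\Lambda_1=0$. Hence $j$ is even and, for a polynomial $P\neq0$,
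$$g_0=P(Y)\big(\alpha_0Z^2-C(Y^2+V_1)\xi^2\big)^{j/2}.$$

The pairing $(g,g)$, computed in $(\xi,\zeta)$, is a formal integral of the base flow. Up to a nonzero constant, its leading term is $e^{2\Lambda}t^{\nu'}\Phi(Y)$ for some $\nu'$, where
$$\Phi=P^2\,(Y^2+V_1)^{j/2}.$$
The base vector field, multiplied by $t^{1/2}$, is
$$2{\rm i}Yt\,\partial_t+{\rm i}\big(Y^2+V_0+O(t^{-1})\big)\partial_Y .$$
Taking leading terms gives first $\Lambda=0$, and then
$$(Y^2+V_0)\,\frac{d\Phi}{dY}+2\nu'Y\Phi=0.$$
A nonzero solution of this equation can vanish only where $Y^2=-V_0$. But $\Phi$ vanishes where $Y^2=-V_1$, a contradiction. ∎

## 4 Applications to neutron stars

### 4.1 Setup of the problem

The group $G=U(1)\times SO(3)$ acts on the space $\mathcal V$ of complex symmetric traceless $3\times3$ matrices by $A\mapsto e^{{\rm i}\varphi}RAR^{-1}$. Let $M$ be the orbit of $A_0\ne0$ and $H$ its isotropy group. The projection $H\to SO(3)$ is injective.

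The texture Lagrangian on $M$ is $\operatorname{Re}\operatorname{Tr}(\Gamma\dot A^*\dot A)$, where the dot is $\partial_z$ and $\Gamma=\operatorname{diag}(\gamma_1,\gamma_1,\gamma_1+\gamma_2+\gamma_3)$ with all $\gamma_i>0$. Dividing by $2\gamma_1$, we get
$$L=\tfrac12\big(|\dot A|^2+k|\dot A\mathbf e_3|^2\big),\qquad k=\frac{\gamma_2+\gamma_3}{\gamma_1}>0.$$
It is invariant under the torus $\mathbb T$ of phase changes and rotations about $\mathbf e_3$. The momenta $p,J$ are, up to constant factors, the integrals $j_m,\mathbf J_3$ of Gay-Balmaz, Monastyrsky, and Ratiu [2015].

**Continuous isotropy.** If $H$ is infinite, then $A_0$ is a weight vector for the rotations about some axis. The weights $0,\pm2,\pm1$ give, up to scale, the phases $\Omega_1,\Omega_6,\Omega_8$. In these phases $h,p,J$ form a completely integrable system, by §4.3 of that paper.

**Finite isotropy.** If $H$ is finite, $G\to M$ is a covering. We lift the metric and all integrals to $Q=G$, on which $\mathbb T$ acts freely.

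Suppose that $H$ is also non-cyclic. It then fixes no nonzero vector of $\mathbb R^3$. The skew matrix $[\operatorname{Re}A_0,\operatorname{Im}A_0]$ is $H$-invariant, so it vanishes. After a rotation,
$$A_0=\operatorname{diag}(a_1,a_2,a_3),\qquad a_1+a_2+a_3=0,\qquad a_i\in\mathbb C\text{ distinct}.\tag{4.1}$$
Conversely, the isotropy group of such a matrix is finite and contains the Klein four-group. The entries can be permuted by rotations. We assume (4.1) until Section 4.5.

**Lagrangian formulation.** Put $K=2+k$ and, cyclically in the indices,
$$b_1=a_2-a_3,\qquad \beta_1=|b_1|^2,\qquad\beta_{12}=\operatorname{Re}(\bar b_1b_2),\qquad \mu_1=|A_0|^2+k|a_1|^2 .$$
The number $S=\operatorname{Im}(\bar a_1a_2)$ is unchanged by cyclic permutations, and
$$2\beta_{12}=\beta_3-\beta_1-\beta_2,\qquad \beta_1\beta_2-\beta_{12}^2=9S^2,\qquad \beta_2-\beta_1=3(|a_1|^2-|a_2|^2).\tag{4.2}$$

For $A=e^{{\rm i}\varphi}RA_0R^{-1}$, let $\widehat{\mathbf w}=R^{-1}\dot R$ and $\mathbf n=R^{-1}\mathbf e_3$. Then $2L=|B|^2+k|B\mathbf n|^2$, where $B={\rm i}vA_0+[\widehat{\mathbf w},A_0]$. The matrix $B$ is symmetric, with $B_{11}={\rm i}va_1$ and $B_{23}=b_1w_1$ cyclically. Therefore
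$$2L=v^2\sum_i\mu_in_i^2+\sum_i\beta_i(K-kn_i^2)w_i^2+2k\sum_{\rm cyc}(\beta_{12}w_1w_2-2Svw_3)\,n_1n_2 .$$

Take $R=\exp(\psi\widehat{\mathbf e}_3)\exp((\xi-\frac\pi2)\widehat{\mathbf e}_2)\exp(-\theta\widehat{\mathbf e}_3)$, and write $c=\cos\theta$, $s=\sin\theta$. Then
$$\mathbf n=(c\cos\xi,\ s\cos\xi,\ \sin\xi),\qquad \mathbf w=\dot\psi\,\mathbf n+\dot\xi\,(-s,c,0)-y\,\mathbf e_3 .$$
The map $(\psi,\xi)\mapsto(-\psi,-\xi)$ changes the signs of $n_3,w_1,w_2$, so it preserves $L$. Expanding as in (2.2), we find
$$\begin{aligned}
2L_0&=Wv^2+4kScs\,vy+K\beta_3y^2,\\
W&=\mu_1c^2+\mu_2s^2,\qquad IW=K\beta_3W-4k^2S^2c^2s^2,\\
\mathbf u^{\mathsf T}T\mathbf u&=\beta_1(2+ks^2)w_1^2+2k\beta_{12}cs\,w_1w_2+\beta_2(2+kc^2)w_2^2,\\
\ell_\psi&=-6kScs\,v-(K\beta_3+k\beta_{31}c^2+k\beta_{23}s^2)\,y,\\
\ell_\xi&=-2kS(c^2-s^2)\,v-k(\beta_{23}-\beta_{31})cs\,y,\\
r&=(\mu_3-W)v^2-4kScs\,vy-k\beta_3y^2 .
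\end{aligned}\tag{4.3}$$
In the third line, $w_1=c\dot\psi-s\dot\xi$ and $w_2=s\dot\psi+c\dot\xi$.

**Hamiltonian formulation.** At $p=1$ and $y=0$ we have $v=1/W$. So (3.1), (4.2), and (4.3) give
$$\det T=2K\beta_1\beta_2+9k^2S^2c^2s^2,\qquad T_{\psi\psi}=2(\beta_1c^2+\beta_2s^2)+k\beta_3c^2s^2,\tag{4.4}$$
$$\Delta=\frac{36k^2S^2c^2s^2+(W-\mu_3)T_{\psi\psi}}{W^2\det T}.\tag{4.5}$$
The function $T_{\psi\psi}$ is an entry of the locked inertia tensor along $\xi=0$, and it is not constant. Hence $U_x$ is not constant, as required in Lemma 2.1.

### 4.2 Phases with $S\neq0$

These are the matrices (4.1) that are not multiples of real ones. They include $\Omega_4$.

**Proposition 4.1.** *Let $S\ne0$, and order the entries so that either $|a_1|=|a_2|$ or $|a_1|>|a_2|>|a_3|$. Then there is no transverse integral.*

**Proof.** We check the hypotheses of Proposition 3.1.

(a) On the imaginary axis $\theta={\rm i}\tau$, $\tau>0$, we have $c^2>1$ and $c^2s^2=-\frac14\sinh^22\tau$. By (4.4), $\det T$ has a simple zero $\theta_0$ there. Since $\mu_1\ge\mu_2$, we have $W=\mu_2+(\mu_1-\mu_2)c^2>0$ at $\theta_0$. Then $IW>0$ by (4.3).

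If $T_{\psi\psi}(\theta_0)=0$, then $T_{\xi\psi}(\theta_0)=0$ as well, so $(w_1,w_2)=(c,s)$ lies in the kernel of $T$. The second row of this condition is
$$s\big[2\beta_2+k(\beta_2+\beta_{12})c^2\big]=0 .$$
This is impossible, because $s\ne0$ and $2(\beta_2+\beta_{12})=\beta_3+\beta_2-\beta_1>0$ by (4.2).

(b) If $|a_1|>|a_2|>|a_3|$, take $\theta_*=\pi/2$. There $W'=0$ and $W''>0$, and $\Delta>0$ by (4.5) since $\mu_2>\mu_3$.

If $|a_1|=|a_2|$, then $W$ is constant. By (4.5), $\Delta(0)\ne0$ when $\mu_3\ne\mu_1$, and $\Delta(\pi/4)\ne0$ when $\mu_3=\mu_1$. ∎

### 4.3 Biaxial nematic phases

If $S=0$, a change of phase makes all $a_i$ real. Now $\det T$ is constant, and the obstruction lies at infinity.

**Proposition 4.2.** *Let the $a_i$ be real, ordered so that $a_3\neq0$. Then there is no transverse integral.*

**Proof.** We check the hypotheses of Proposition 3.2. Put $b=b_3$, $\delta=b_2-b_1$, $c_2=\cos2\theta$, and $s_2=\sin2\theta$. Formulas (4.3) become $I=Kb^2$, $v=1/W$, and
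$$\begin{aligned}
T_{\psi\psi}&=\tfrac12(b^2+\delta^2)+b\delta c_2+\tfrac14kb^2s_2^2,&\qquad T_{\xi\psi}&=-\tfrac14bs_2\big[(4+k)\delta-kbc_2\big],\\
\ell_\psi&=-\tfrac12b\big[(4+k)b-k\delta c_2\big]y,& \ell_\xi&=-\tfrac12kb\delta s_2\,y .
\end{aligned}$$

Define $\kappa$ by $\kappa y=\ell_\xi-T_{\xi\psi}\ell_\psi/T_{\psi\psi}$. Completing the square in (2.3) gives
$$2h_2=\alpha(\eta-\kappa y\xi)^2-\Big(r-\frac{\ell_\psi^2}{T_{\psi\psi}}\Big)\xi^2,\qquad \alpha=\frac{T_{\psi\psi}}{\det T}.$$
So $X$ takes the form (3.3), with
$$V=\frac1{IW},\qquad C_1=-kb^2-\frac{\ell_\psi^2}{y^2T_{\psi\psi}}-\kappa',\qquad C_0=\frac{\mu_3-W}{W^2}+\tfrac12\kappa V' .$$
All these functions are rational in $t$.

Let $t\to\infty$, so that $c_2\sim t/2$ and $c_2/s_2\to{\rm i}$. Since $a_1\neq\pm a_2$, we have $\mu_1\ne\mu_2$. Hence $V\sim V_0/t$ with $V_0\ne0$, and $V'\sim-2{\rm i}V$. Also $\alpha\sim\alpha_0t^2$ with $\alpha_0\ne0$.

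In the numerator of $\kappa$ the terms in $c_2^2$ cancel, leaving
$$\kappa=\frac{bs_2\,(kbD\,c_2+\text{const})}{8T_{\psi\psi}}=\frac{{\rm i}D}2+O(t^{-1}),\qquad D=(4+k)b^2+k\delta^2 .$$
Consequently,
$$C_1\to C:=k(\delta^2-b^2)=-4kb_1b_2\ne0,\qquad C_0\sim\big(\tfrac12D-I\big)V=\tfrac12CV .$$
Thus $V_1=V_0/2$, and Proposition 3.2 applies. ∎

### 4.4 The $\Omega_4$-phase

This is the orbit of $\operatorname{diag}(1,\varepsilon,\varepsilon^2)$, where $\varepsilon=e^{2\pi{\rm i}/3}$. Proposition 4.1 covers it. Here we can also dispense with regularity at the zero section.

**Theorem 4.3.** *Let $F$ be real analytic on a connected neighborhood in $T^*M$ of the initial condition of the texture $A(z)=e^{{\rm i}v_0z}\operatorname{diag}(1,\varepsilon,\varepsilon^2)$, where $v_0\ne0$. If $F$ Poisson commutes with $h,p,J$, then (2.1) holds.*

**Proof.** Take $(a_1,a_2,a_3)=(\varepsilon^2,\varepsilon,1)$. The initial condition is then a point of $\Sigma$ with $\theta=y=0$ and $p\neq0$. All $\mu_i$ are equal, so $W$ is constant and $\sqrt I\,y$ is an integral of $X$. By (4.5), $\Delta$ vanishes at $\theta=0$ but not identically.

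We claim that $Xf=0$ has no nonzero solution, homogeneous of degree $j\ge1$ in $(\xi,\eta)$, that is analytic in $(\theta,y)$ near the origin. Dividing such an $f$ by a power of $\sqrt I\,y$, we may assume that $f|_{y=0}\neq0$.

On $y=0$, the field $X$ is the Hamiltonian field of $h_2$ with $\theta$ frozen. So $j$ is even and $f|_{y=0}=P(\theta)h_2^{j/2}$. The factor $P$ is analytic at $0$, since the coefficient of $\eta^2$ in $h_2$ is positive. The base integral $(f,f)$ depends only on $\sqrt I\,y$, so $P^2\Delta^{j/2}$ is constant. This function vanishes at $\theta=0$ but not identically, which proves the claim.

By homogeneity of $h$, the claim holds for every $p\ne0$. The proof of Lemma 2.2 now applies with convergent series in place of polynomials. It gives $F=P_0(h,p)+JF_1$, where $F_1$ is another invariant analytic integral. Iterating, we see that the form in (2.1) vanishes to infinite order along $J=0$. Hence it vanishes identically. ∎

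### 4.5 Classification of the phases

We write $\mathcal V^H$ for the subspace of $\mathcal V$ fixed by $H$.

**Theorem 4.4.** *Let $\gamma_1,\gamma_2,\gamma_3>0$, and let $H$ be the isotropy group of a nonzero matrix $A_0\in\mathcal V$.*

(i) *If $H$ is infinite, the texture equations on the orbit of $A_0$ are completely integrable.*

(ii) *If $H$ is finite and non-cyclic, every polynomial integral on $T^*M$ is a polynomial in $h,p,J$, and every real analytic integral on $T^*M$ is functionally dependent on $h,p,J$. In particular, the equations are not completely integrable by real analytic functions.*

(iii) *If $H$ is finite cyclic, possibly trivial, the conclusions of* (ii) *hold for the orbits of all matrices in $\mathcal V^H$ outside a countable union of proper real algebraic subsets of $\mathcal V^H$.*

**Proof.** Part (i) is the result of Gay-Balmaz, Monastyrsky, and Ratiu [2015] recalled in Section 4.1.

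(ii) We may assume (4.1). By Propositions 4.1 and 4.2 and Lemma 2.2, all formal integrals are trivial. Lemma 2.1 gives the first two assertions. Since $\dim M=4$, complete integrability would require four independent integrals.

(iii) We first show that $\mathcal V^H$ contains a rotate $A_*$ of a matrix (4.1). Let $(e^{{\rm i}\varphi},R)$ generate $H$, where $R$ is a rotation by an angle $\vartheta$. Then $\mathcal V^H$ is an eigenspace of $R$. The eigenvalues of $R$ on $\mathcal V$ are $e^{{\rm i}m\vartheta}$, $|m|\le2$. Since $A_0$ is not a weight vector, the eigenvalue in question is multiple.

If this eigenvalue is real, the real matrices in $\mathcal V^H$ form a space of dimension at least two. The odd function $\det$ vanishes at some nonzero element of that space. This element has eigenvalues $a,-a,0$, and we take it as $A_*$.

If the eigenvalue is multiple and not real, $R$ has order three. It is then conjugate to the cyclic permutation of the axes. The two non-real eigenspaces of this permutation contain $\operatorname{diag}(1,\varepsilon,\varepsilon^2)$ and its complex conjugate, respectively, and these provide $A_*$.

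Conjugating $H$, we may assume that $A_*$ is diagonal and ordered as in Proposition 4.1 or 4.2. The lifted metric on $G$ is quadratic in $A\in\mathcal V^H$, so Lemma 2.3 applies. Where this metric is nondegenerate at one point, the isotropy of $A$ is finite.

Finally, the squared length of $\partial_\psi$ takes different values at two points of $G$ when $A=A_*$. It does so for all $A$ outside one more proper algebraic subset. Lemma 2.1 completes the proof. ∎

**Remark 4.5.** By Mermin [1974], for generic coefficients the minima of the quartic Ginzburg-Landau potential on $\mathcal V$ are of type $\Omega_6$, of type $\Omega_4$, or multiples of real matrices. Parts (i) and (ii) decide all of these with no exceptional set. The integrable ones are exactly $\Omega_6$ and the uniaxial phase $\Omega_1$. ◆

**Remark 4.6.** We have not shown that the exceptional set in (iii) contains only orbits with infinite isotropy. Our arguments do not exclude integrals that are merely smooth. They also use $p\ne0$, so they do not decide the liquid crystal system obtained by dropping the phase $\varphi$. ◆
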